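\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\calg}{\mathcal G}
\newcommand{\calk}{\mathcal K}
\newcommand{\call}{\mathcal L}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\uni}{{\underline i}}

\begin{document}

\title{The Rauzy gasket has dimension less than $1.7$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show by elementary means that the Hausdorff dimension of the Rauzy gasket is less than $1.7$, which is below the range suggested by numerical experiments. For the gasket on $d$ letters, we expand the dimension in infinitely many powers of $d$ and find the sign and exact order of the remainder.
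\end{abstract}

\section{Introduction}

The Rauzy gasket $\calg_3$ is a self-projective subset of a triangle. It describes the exceptional parameters in problems on pseudogroups of rotations, plane sections of periodic surfaces and episturmian words (see \cite{AS,AHS,DD}). It is the first of a family of gaskets $\calg_d$ ($d\ge3$), each lying in a simplex of dimension $d-1$.

Avila, Hubert and Skripchenko \cite{AHS} proved that $\dim_H(\calg_3)<2$, and Pollicott and Sewell \cite{PS2} gave an elementary proof that $\dim_H(\calg_d)<d-1$ for all $d$. Jurga \cite{J} and Jiao, Li, Pan and Xu \cite{JLPX} have since identified $\dim_H(\calg_3)$ with an affinity exponent, but this does not give its numerical value. The best upper bound we know of is just above $1.74$ \cite{PS1}. The experiments of De Leo and Dynnikov \cite{DD} suggested a value between $1.7$ and $1.8$. Our first result rules out that range.

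\begin{thm}\label{thm:three}
$\dim_H(\calg_3)<1.7$.
\end{thm}

Lower bounds of $1.19$ and $3/2$ appear in \cite{GM} and \cite{JLPX}. Combining the formula of \cite{J,JLPX} with Baragar's estimates \cite{B} gives the lower bound $1.62$, in accordance with a conjecture of De Leo \cite{D}. Theorem \ref{thm:three} therefore settles the first decimal place of the dimension.

In higher dimensions, Fougeron \cite{fou} obtained the upper bounds $2.7$ for $d=4$, $3.612$ for $d=5$, and $d-2+o(1)$ in general. Our second result concerns these gaskets. Let $\alpha_m=-\log_2(1-2^{-m})$ and
$$
s_d=\log_2d+\frac1{d\log2}\sum_{m=2}^\infty\big(d^{\alpha_m}-1\big).
$$
The successive powers of $d$ here are $d^{-\log_2(3/2)}$, $d^{-\log_2(7/4)}$, $d^{-\log_2(15/8)},\ldots$, and each of them dominates $(\log d)/d$.

\begin{thm}\label{thm:all}
\emph{(a)} $\dim_H(\calg_4)\le1+\log_23$, and $\dim_H(\calg_d)\le\log_2(2d+1)$ for every $d\ge5$.

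\emph{(b)} For all sufficiently large $d$,
$$
s_d-\frac{10\log d}{d}\;\le\;\dim_H(\calg_d)\;\le\;s_d-\frac{\log d}{10\,d}.
$$
\end{thm}

Part (a) is a quick by-product, in the spirit of Baragar's bounds for the Markoff--Hurwitz exponent. Part (b) is precise enough to separate the dimension from that exponent (Remark \ref{rem:MH}). We do not claim that the constants $1.7$, $10$ and $1/10$ are optimal.

As in \cite{PS2}, we split words into runs of equal letters and use convexity to reduce inequalities to the vertices of a simplex. The main additional step is to measure the non-conformal distortion with quadratic forms, which can be averaged exactly over the letters.

Section 2 defines $\calg_d$, and section 3 reduces the upper bounds to the convergence of a series. In section 4 we estimate two weighted sums, from which Theorem \ref{thm:three} follows in section 5. Section 6 gives a contraction estimate for volumes, used in section 7 to prove Theorem \ref{thm:all}. A short numerical verification is left to the appendix.

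\section{Definition of $\calg_d$}

We write $\|\cdot\|$ for the $l^1$ norm on $\RR^d$ and for the associated operator norm.

\begin{defn}
Let $\De=\{x\in[0,1]^d:\|x\|=1\}$. For $1\le j\le d$, let $M_j$ be the matrix which replaces the $j$th coordinate of a vector by the sum of all its coordinates, and let $T_j(x)=M_jx/\|M_jx\|$ for $x\in\De$. The gasket $\calg_d$ is the attractor of these maps, that is, the non-empty compact subset of $\De$ with $\calg_d=\bigcup_{j=1}^dT_j(\calg_d)$.
\end{defn}

Put $q_j(x)=\sum_{l\ne j}x_l$. We shall use the following immediate facts:
\begin{itemize}
\item $\det M_j=1$, and $M_j^nx=x+nq_j(x)e_j$ for $n\in\mathbb Z$;
\item $T_j(\De)=\{x\in\De:x_j\ge1/2\}$, and $\|M_j^nx\|=1+n(1-x_j)$ for $x\in\De$, $n\ge0$;
\item the transpose $(M_j^{-n})^\top$ subtracts $n\xi_j$ from every coordinate of $\xi$ except the $j$th.
\end{itemize}

\begin{notation}
For a word $\uni=(i_1,\ldots,i_n)$, let $M_\uni=M_{i_1}\cdots M_{i_n}$, $T_\uni=T_{i_1}\circ\cdots\circ T_{i_n}$ and $\De_\uni=T_\uni(\De)$. Let $W_N$ be the set of words with exactly $N$ runs, so that for $\uni\in W_N$,
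\begin{equation}\label{eq:runs}
M_\uni=M_{j_N}^{n_N}\cdots M_{j_1}^{n_1},\qquad n_l\ge1,\quad j_{l+1}\ne j_l.
\end{equation}
The barycentre of $\De$ is denoted by $\bar x$, and the singular values of a matrix by $\sigma_1\ge\cdots\ge\sigma_d$.
\end{notation}

Constants implied by $\lesssim$ may depend on $d$ and on the exponents in use. Those implied by $O(\cdot)$ are absolute.

\section{Covering lemma}

For $1\le s<d-1$ and $k=\lfloor s\rfloor$, the projective version of Falconer's singular value function \cite{falc} is
$$
\varphi^s(M)=\sigma_1^{-s}\,\sigma_2\cdots\sigma_{k+1}\,\sigma_{k+2}^{\,s-k}.
$$
The next lemma is known for $d=3$ \cite{J,JLPX}. We include a proof for all $d$.

\begin{lem}\label{lem:cover}
If $\sum_\uni\varphi^s(M_\uni)<\infty$, the sum being over all words, then $\dim_H(\calg_d)\le s$.
\end{lem}

\begin{proof}
Let $c_l=\|M_\uni e_l\|$. Appending a letter $m$ to $\uni$ adds $c_m$ to every $c_l$ with $l\ne m$. By induction, $c_l\le c_i+c_j$ for all $l$ whenever $i\ne j$. After appending $i$ and then $j\neq i$, every column has norm at least $c_i+c_j$, while the largest column norm has grown by a factor of at most $4$.

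Call a word \emph{good} if its last two letters differ. We have shown that a good word satisfies $\|M_\uni x\|\ge\|M_\uni\|/4$ on $\De$. Let $u_1,\ldots,u_d$ be orthonormal left singular vectors of $M_\uni$. Then the $u_l$-coordinate of any point of $\De_\uni$ is $\lesssim\sigma_l/\sigma_1$ in absolute value. We may take $u_1$ non-negative, so projection along $u_1$ is uniformly bi-Lipschitz on $\De$. Hence $\De_\uni$ can be covered by $\lesssim\prod_{l=2}^{k+1}(\sigma_l/\sigma_{k+2})$ sets of diameter $\lesssim\sigma_{k+2}/\sigma_1$, and its $s$-dimensional Hausdorff content is $\lesssim\varphi^s(M_\uni)$.

Every point of $\calg_d$ lies in $\bigcap_n\De_{(i_1,\ldots,i_n)}$ for some infinite sequence of letters. Eventually constant sequences give only the countably many points $T_\uni(e_j)$. All other points lie in $\De_\uni$ for infinitely many good words, so they form a set of content zero by the convergence of the series.
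\end{proof}

\section{Two weighted sums}

In this section $d=3$. To a word as in \eqref{eq:runs} we attach the weight
$$
\Omega_\uni=\omega_{n_1}\cdots\omega_{n_N},\qquad\text{where}\quad\omega_n=2.7\,(n+1)^{-4.4}.
$$
These weights are small enough to control the second moment of the inverse matrices.

\begin{lem}\label{lem:inverse}
$\sum_{\uni\in W_N}\Omega_\uni\|M_\uni^{-1}\|^2$ is bounded in $N$.
\end{lem}

\begin{proof}
Given $\xi\in\RR^3$ and a letter $j$, let $P=\xi_j$, let $A,B$ be the other two coordinates, and put $S=A+B$ and $D=A-B$. The quadratic form
$$
G_j(\xi)=20P^2-29PS+20S^2+42D^2
$$
is positive definite. We claim that
\begin{equation}\label{eq:G}
\sum_{i\ne j}\sum_{n=1}^\infty\omega_n\,G_i\big((M_i^{-n})^\top\xi\big)\le G_j(\xi).
\end{equation}
For the two choices of $i$, the new values of $(P,S,\pm D)$ are
$$
(A,\;P+B-2nA,\;P-B)\qquad\text{and}\qquad(B,\;P+A-2nB,\;P-A).
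$$
The corresponding values of $G_i$ add up to
$$
124P^2-(73+80n)PS+\big(\tfrac{53}2-11n+40n^2\big)S^2+\big(\tfrac{111}2+69n+40n^2\big)D^2.
$$
Since $\zeta(2.4)=1.38334\ldots$, $\zeta(3.4)=1.13866\ldots$ and $\zeta(4.4)=1.05928\ldots$, the sums $\sum\omega_n$, $\sum n\omega_n$ and $\sum n^2\omega_n$ are within $10^{-4}$ of $0.1601$, $0.2143$ and $0.4463$. The right hand side of \eqref{eq:G} minus the left is therefore
$$
c_1P^2+c_2PS+c_3S^2+c_4D^2,\qquad c_1>0.13,\quad|c_2|<0.2,\quad c_3>0.24,\quad c_4>0.45.
$$
This is non-negative, which proves the claim.

Iterating \eqref{eq:G} gives $\sum\Omega_\uni G_{j_N}((M_\uni^{-1})^\top\xi)\le G_j(\xi)$, where the sum is over $\uni\in W_N$ with $j_1\ne j$. It remains to sum over $j$ and over $\xi=e_1,e_2,e_3$.
\end{proof}

We next show that the weights are also large enough for our purpose. Consider the cone $\calk=\{(x,y,z):x,z\ge0,\ y\ge x+z\}$ and the linear maps
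$$
A_n(x,y,z)=\big(y,\;x+n(y+z),\;z\big),\qquad B_n(x,y,z)=\big(z,\;x+n(y+z),\;y\big).
$$
Define three subcones of $\calk$ by their generators:
\begin{align*}
\calk_0&=\operatorname{cone}\{(0,1,0),(1,2,0),(0,2,1)\},\\
\calk_1&=\operatorname{cone}\{(1,1,0),(1,2,0),(1,2,1)\},\\
\calk_2&=\operatorname{cone}\{(0,1,1),(0,2,1),(1,2,1)\}.
\end{align*}
Then $A_1\calk=\calk_1$ and $B_1\calk=\calk_2$, while $A_n$ and $B_n$ map $\calk$ into $\calk_0$ for $n\ge2$. Any two of the subcones meet in a single generating ray. So there is a unique function $F$ on their union which is linear on each of them and takes the following values.
$$
\begin{array}{c|cccccc}
p&(0,1,0)&(1,1,0)&(0,1,1)&(1,2,0)&(0,2,1)&(1,2,1)\\\hline
F(p)&1&1.426&2.12&2.46&3.16&3.59
\end{array}
$$
For $\nu$ near $3/17$ and non-zero $p\in\calk_0\cup\calk_1\cup\calk_2$, put
$$
R_\nu(p)=F(p)^{3+\nu}\sum_{n=1}^\infty\omega_n^{-\nu}\Big(F(A_np)^{-3-\nu}+F(B_np)^{-3-\nu}\Big).
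$$
The following six inequalities are checked in the appendix.

\begin{lem}\label{lem:six}
$R_{3/17}(p)<0.998$ for each of the six generators $p$.
\end{lem}

\begin{lem}\label{lem:direct}
There exist $\nu\in(3/17,1)$ and $\lambda<1$ such that
$$
\sum_{\uni\in W_N}\Omega_\uni^{-\nu}\|M_\uni\|^{-3-\nu}\lesssim\lambda^N.
$$
\end{lem}

\begin{proof}
The series defining $R_\nu(p)$ converges uniformly for $\nu$ near $3/17$. We may thus fix $\nu>3/17$ and $\lambda<1$ with $R_\nu\le\lambda$ at the six generators. The functions $F\circ A_n$ and $F\circ B_n$ are linear on $\calk$, so $R_\nu$ is convex on each triangle $\calk_m\cap\{F=1\}$. As it is homogeneous of degree zero, $R_\nu\le\lambda$ on all three subcones.

Suppose that a run of the letter $j$ has just been applied to a non-negative vector, and that the next run uses the letter $i$. List the coordinates as $(x,y,z)$, with $x$ the $i$th and $y$ the $j$th. Apply $M_i^n$, and list the coordinates by the same rule. The result is $A_n(x,y,z)$ if the following run uses $j$, and $B_n(x,y,z)$ if it uses the third letter.

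For each value of $j_1$, choose a letter $j_0\ne j_1$ and start from $e_{j_0}$, which is listed as $p_0=(0,1,0)$. Since $\|M_\uni\|\ge\|M_\uni e_{j_0}\|$ and $F\lesssim\|\cdot\|$, the sum in the statement is at most a constant times
$$
\sum_{n_1,\ldots,n_N}\ \sum_{C_l\in\{A_{n_l},B_{n_l}\}}(\omega_{n_1}\cdots\omega_{n_N})^{-\nu}F(C_N\cdots C_1p_0)^{-3-\nu}.
$$
Applying $R_\nu\le\lambda$ a total of $N$ times bounds this by $\lambda^N$.
\end{proof}

\section{Proof of Theorem \ref{thm:three}}

Take $\nu$ from Lemma \ref{lem:direct}, and put $t=2\nu/(1+\nu)$ and $s=2-t$. As $3/17<\nu<1$, we have $1<s<1.7$. Since $\sigma_1\sigma_2\sigma_3=1$,
$$
\varphi^s(M_\uni)=\sigma_1^{-s-1}\sigma_3^{s-2}\lesssim\|M_\uni\|^{t-3}\|M_\uni^{-1}\|^t.
$$
Now $\nu(1-t/2)=t/2$ and $(3+\nu)(1-t/2)=3-t$. H\"older's inequality, with Lemmas \ref{lem:inverse} and \ref{lem:direct}, gives
$$
\sum_{\uni\in W_N}\varphi^s(M_\uni)\lesssim\bigg(\sum_{\uni\in W_N}\Omega_\uni\|M_\uni^{-1}\|^2\bigg)^{t/2}\bigg(\sum_{\uni\in W_N}\Omega_\uni^{-\nu}\|M_\uni\|^{-3-\nu}\bigg)^{1-t/2}\lesssim\lambda^{N(1-t/2)}.
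$$
This is summable in $N$, so $\dim_H(\calg_3)\le s<1.7$ by Lemma \ref{lem:cover}. \qed

\section{Volume contraction}

We return to general $d$. Avila and Delecroix \cite{AD} controlled the second singular value of $M_\uni$ by a family of norms which the $M_j$ do not expand. We use Euclidean norms with the same property, since these also allow us to follow volumes.

The quadratic form $Q(x)=(\sum_lx_l)^2-\sum_lx_l^2$ has signature $(1,d-1)$, and
$$
Q(M_jx)=Q(x)+2q_j(x)^2.
$$
We write $Q(x,v)$ for the associated bilinear form. If $x$ has positive entries then $Q(x)>0$, and
$$
|v|_x^2=\frac{Q(x,v)^2}{Q(x)}-Q(v)
$$
defines a Euclidean norm on $V_x=\RR^d/\RR x$ which depends only on the ray through $x$. For a subspace $E\subset V_x$, let $J_\uni(x,E)$ be the factor by which $M_\uni:V_x\to V_{T_\uni x}$ multiplies volumes in $E$. These factors are multiplicative under composition.

\begin{lem}\label{lem:volume}
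Let $x$ be in the interior of $\De$. Each map $M_j:V_x\to V_{T_jx}$ has norm at most $1$, and for every $k$-dimensional subspace $E\subset V_x$,
$$
\sum_{j=1}^d\big(1-J_j(x,E)\big)\ge\frac k4\,Q(x).
$$
\end{lem}

\begin{proof}
Represent elements of $V_x$ by vectors $v$ with $Q(x,v)=0$. Then $Q(M_jx,M_jv)=2q_j(x)q_j(v)$, and so
$$
|M_jv|_{T_jx}^2=|v|_x^2-\frac{2Q(x)}{Q(M_jx)}\,q_j(v)^2.
$$
This proves the first claim. Let $v^1,\ldots,v^k$ be an orthonormal basis of $E$, and put $\pi_j=\sum_aq_j(v^a)^2$. The correction term above has rank one and $Q(M_jx)\le4$, so
$$
J_j(x,E)=\Big(1-\frac{2Q(x)}{Q(M_jx)}\pi_j\Big)^{1/2}\le1-\frac{Q(x)}4\pi_j.
$$
Finally, $\sum_jq_j(v)^2=(d-2)(\sum_lv_l)^2+\sum_lv_l^2\ge-Q(v)=|v|_x^2$, and hence $\sum_j\pi_j\ge k$.
\end{proof}

Fix an orthonormal basis of $V_{\bar x}$, and let $\mathcal E_k$ be the finite set of its coordinate $k$-planes.

\begin{lem}\label{lem:sing}
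For any word $\uni$ and $1\le k\le d-1$, the singular values of $M_\uni$ satisfy
$$
\sigma_2\le1\qquad\text{and}\qquad\sigma_2\cdots\sigma_{k+1}\le\sum_{E\in\mathcal E_k}J_\uni(\bar x,E).
$$
\end{lem}

\begin{proof}
Choosing representatives with coordinate sum zero shows that $|v|_x$ is at least the Euclidean distance from $v$ to $\RR x$, with equality when $x=\bar x$. Let $\Pi$ be the orthogonal projection onto $(M_\uni\bar x)^\perp$. It follows that the $l$th singular value of $M_\uni:V_{\bar x}\to V_{T_\uni\bar x}$ is at least $\sigma_l(\Pi M_\uni)$. This in turn is at least $\sigma_{l+1}(M_\uni)$, because $M_\uni-\Pi M_\uni$ has rank one. The first claim now follows from Lemma \ref{lem:volume}. For the second, bound the norm of the $k$th exterior power by the sum of the norms of its columns.
\end{proof}

\section{Proof of Theorem \ref{thm:all}}

We shall twice use the following observation. If $g$ is convex and increasing on $[0,1/2]$, and $x\in\De$ has $x_j\ge1/2$, then
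\begin{equation}\label{eq:convex}
\sum_{i\ne j}g(x_i)\le(d-2)g(0)+g(1/2).
\end{equation}

\subsection*{Part (a)}

Let $a=\log_2(2d+1)$ and $g(y)=\sum_{n\ge1}(1+n(1-y))^{-a}$. Then $g(1/2)=r(a)$ and $g(0)=(1+r(a))/(2d+1)$, where $r(a)=\sum_{n\ge3}(2/n)^a$. The right hand side of \eqref{eq:convex} is less than $1$ provided that
$$
r(a)<\frac{d+3}{3d-1}.
$$
The function $r$ is decreasing and convex, with $r(3)<0.617$ and $r(4)<0.318$, and hence $r(3.4)<1/2$. These three bounds cover $d=4$, $d\ge8$ and $5\le d\le7$, respectively. Thus $\sum_{\uni\in W_N}\|M_\uni\bar x\|^{-a}$ decays geometrically in $N$, and $\sum_\uni\|M_\uni\|^{-a}<\infty$.

For $d\ge5$ we have $a<d-1$, and $\varphi^a\le\sigma_1^{-a}$ by Lemma \ref{lem:sing}. For $d=4$ and $s=1+\log_23$, we have $\varphi^s=\sigma_1^{2-2s}(\sigma_2\sigma_3)^{3-s}\le\sigma_1^{-a}$. In both cases Lemma \ref{lem:cover} completes the proof.

\subsection*{Part (b): preliminaries}

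Let $d$ be large, and let $s=s_d-c(\log d)/d$, where $c$ is $1/10$ or $10$. Put $\eps=2^{-s}$, $\eta=d^{-\log_2(3/2)}$ and
$$
u(y)=(1-y/2)^{-s}-1,\qquad v(y)=\sum_{n=0}^\infty u(2^{-n}y),\qquad\Lambda=\eps\big(d+v(1/2)\big).
$$
The functions $u$ and $v$ are convex and increasing on $[0,1]$, and vanish at $0$. They satisfy $v(y)=u(y)+v(y/2)\le2u(y)$, and for $x\in\De$,
\begin{equation}\label{eq:step}
\|M_ix\|^{-s}=\eps\big(1+u(x_i)\big).
\end{equation}
By convexity, $d^{\alpha_m}-1\le(\alpha_m/\alpha_2)d^{\alpha_2}$, so $s=\log_2d+O(\eta)$. Consequently
\begin{equation}\label{eq:sizes}
\eps d=1+O(\eta),\qquad\eps v(y)=O(\eta y),\qquad\eps v'(y)=O(s\eta)\qquad(0\le y\le1/2).
\end{equation}
Also $s\eta^2=o(1/d)$, because $(3/2)^2>2$. The mean value theorem gives
$$
v(1/2)=\sum_{m\ge2}(2^{s\alpha_m}-1)=\sum_{m\ge2}(d^{\alpha_m}-1)+O(d\eta^2),
$$
and therefore
\begin{equation}\label{eq:Lambda}
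\log\Lambda=-s\log2+\log d+\frac{v(1/2)}d+O(\eta^2)=c\log2\,\frac{\log d}d+O(\eta^2).
\end{equation}

\subsection*{Part (b): upper bound}

Take $c=1/10$ and $k=\lfloor s\rfloor$. For $x$ in the interior of $\De$ with $x_j\ge1/2$, define
$$
f_0(x,j)=1+\eps v(x_j/2)+\eps\sum_{i\ne j}v(x_i)=1+\eps\sum_{l=1}^dv(x_l/2)+\eps\sum_{i\ne j}u(x_i).
$$
Let $f=f_0$ if $x_j\le2/3$, and $f=f_0+k/d$ otherwise. By \eqref{eq:sizes}, $1\le f\le1+O(\eta)$. Given a $k$-plane $E\subset V_x$, put
$$
\call f=\sum_{i\ne j}\sum_{n=1}^\infty\|M_i^nx\|^{-s}\,J_{i^n}(x,E)\,f(T_i^nx,i),
$$
where $i^n$ denotes a run of length $n$. We bound $\call f$ uniformly in $E$, treating two groups of terms separately.

\medskip\noindent\textbf{Case 1:} $n=1$. The $i$th coordinate of $T_ix$ is $1/(2-x_i)\le2/3$. Every other coordinate is $x_l/(2-x_i)\le\min\{1/2,\ x_l/2+x_lx_i\}$. So by \eqref{eq:sizes},
$$
f(T_ix,i)\le\Phi+O(s\eta x_i),\qquad\text{where}\quad\Phi=1+\eps v(1/4)+\eps\sum_{l=1}^dv(x_l/2).
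$$
Each weight \eqref{eq:step} with $i\ne j$ is $O(\eta)$. Without the factors $J_i$, the terms with $n=1$ would thus add up to at most
$$
\Big(\eps d+\eps\sum_{i\ne j}u(x_i)\Big)\Phi+O(s\eta^2)=f_0(x,j)-1+\eps d+\eps v(1/4)+O(s\eta^2).
$$
Each of these terms is at least $\eps$. By Lemma \ref{lem:volume}, restoring the factors $J_i$ lowers the total by at least $\eps(kQ(x)/4-1)$.

\medskip\noindent\textbf{Case 2:} $n\ge2$. Apply \eqref{eq:convex} to $g(y)=\sum_{n\ge2}(1+n(1-y))^{-s}$, for which $g(0)=3^{-s}+O(4^{-s})$ and $g(1/2)=O(2^{-s})$. As $J_{i^n}\le1$, these terms contribute at most
$$
\big(1+O(\eta)\big)\big(d3^{-s}+O(1/d)\big)=(2/3)^s+O(1/d)=\eps u(1/2)+O(1/d).
$$

Adding the two cases gives
$$
\call f\le f_0(x,j)+\Lambda-1-\eps kQ(x)/4+O(1/d).
$$
If $x_j\le2/3$ then $Q(x)\ge1-x_j\ge1/3$, and otherwise $f_0=f-k/d$. In either case, \eqref{eq:Lambda} yields
$$
\call f\le f(x,j)+\Big(\frac{\log2}{10}-\frac1{12\log2}+o(1)\Big)\frac{\log d}d.
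$$
The bracket is negative for large $d$, so $\call f\le\lambda f(x,j)$ for some $\lambda<1$ depending only on $d$.

By induction on the number of runs, for every $E\in\mathcal E_k$,
$$
\sum_{\uni\in W_N}\|M_\uni\bar x\|^{-s}J_\uni(\bar x,E)\,f(T_\uni\bar x,j_N)\lesssim\lambda^N,
$$
the sum for $N=1$ being finite because $s>1$. By Lemma \ref{lem:sing},
$$
\varphi^s(M_\uni)\lesssim\|M_\uni\bar x\|^{-s}\sum_{E\in\mathcal E_k}J_\uni(\bar x,E).
$$
Lemma \ref{lem:cover} now gives $\dim_H(\calg_d)\le s$.

\subsection*{Part (b): lower bound}

Take $c=10$. We first show that, summing over words of length $N$,
\begin{equation}\label{eq:diverge}
X_N:=\sum_{|\uni|=N}\big(\|M_\uni\|\,\|M_\uni^{-1}\|\big)^{-s}\to\infty\qquad\text{as }N\to\infty.
\end{equation}

Choose random letters $j_1,j_2,\ldots$ as follows. The \emph{age} of a letter $i$ at time $n$ is the least $m\ge1$ with $j_{n-m}=i$, or $\infty$ if there is none. Given the past, a letter of age $m$ is chosen as $j_n$ with probability $(1+u(2^{-m}))/D_n$, where $2^{-\infty}=0$ and $D_n$ is the normalising factor. The finite ages are distinct, so $d\le D_n\le d+v(1/2)$. For finite $m$, the conditional probability that $j_n$ has age $m$ is at most
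$$
p_m=\frac{1+u(2^{-m})}d.
$$
Let $\uni=(j_N,\ldots,j_1)$, and let $\PP(\uni)$ be its probability.

\medskip\noindent\textbf{The norm of $M_\uni$.} If $i$ has age $m$ at time $n$, then the $i$th coordinate of $T_{j_{n-1}}\cdots T_{j_1}\bar x$ is at least $2^{-m}$. Indeed, it was at least $1/2$ just after $i$ was used, and each later step divides it by at most $2$. Hence \eqref{eq:step} gives
$$
\|M_\uni\bar x\|^{-s}\ge\PP(\uni)\prod_{n=1}^N\eps D_n.
$$
The difference $d+v(1/2)-D_n$ is the sum of $u(2^{-m})$ over those $m$ which are not the age of any letter. If $m<n$ is such a value, then the letter $j_{n-m}$ has been chosen again before time $n$. This has probability at most $\sum_{l<m}p_l=O(m\eta)$. As $u(2^{-m})=O(2^{-m}d\eta)$, it follows that
$$
\EE\log(\eps D_n)\ge\log\Lambda-\frac{\EE\big(d+v(1/2)-D_n\big)}d\ge\log\Lambda-O(\eta^2+2^{-n}).
$$
Using $\|M_\uni\|\le d\|M_\uni\bar x\|$, we obtain, for fixed $d$ and $N\to\infty$,
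\begin{equation}\label{eq:entropy}
\EE\log\frac{\|M_\uni\|^{-s}}{\PP(\uni)}\ge N\big(\log\Lambda-O(\eta^2)\big)-o(N).
\end{equation}

\medskip\noindent\textbf{The norm of $M_\uni^{-1}$.} Fix $\xi$ with $\|\xi\|\le1$, and apply $(M_{j_1}^{-1})^\top,(M_{j_2}^{-1})^\top,\ldots$ in turn. After $n$ steps the vector is $y^{(n)}-z_n(1,\ldots,1)$, where $y^{(0)}=\xi$, $z_0=0$, and
$$
z_n=y^{(n-1)}_{j_n},\qquad y^{(n)}_{j_n}=2z_n-z_{n-1},\qquad y^{(n)}_i=y^{(n-1)}_i\quad(i\ne j_n).
$$
Thus $|z_n|\le1$ if $j_n$ has infinite age, and $z_n=2z_{n-m}-z_{n-m-1}$ if it has age $m$. Conditioning on the past,
$$
\EE|z_n|\le1+\sum_{m=1}^{n-1}p_m\big(2\,\EE|z_{n-m}|+\EE|z_{n-m-1}|\big).
$$
Since $\sum_mp_me^{-4m/d}\le1/4+O(\eta)\le3/10$, induction gives $\EE|z_n|\le10e^{4n/d}$. Therefore $\EE\|M_\uni^{-1}\|\lesssim Ne^{4N/d}$, and by Jensen's inequality
\begin{equation}\label{eq:inv}
\EE\log\|M_\uni^{-1}\|\le4N/d+o(N).
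\end{equation}

Now $X_N$ is the expectation of $(\|M_\uni\|\,\|M_\uni^{-1}\|)^{-s}/\PP(\uni)$. Jensen's inequality, with \eqref{eq:Lambda}, \eqref{eq:entropy} and \eqref{eq:inv}, gives
$$
\liminf_{N\to\infty}\frac{\log X_N}N\ge\log\Lambda-\frac{4s}d-O(\eta^2)=\Big(10\log2-\frac4{\log2}+o(1)\Big)\frac{\log d}d.
$$
This is positive for large $d$, which proves \eqref{eq:diverge}.

\medskip\noindent\textbf{A Cantor subset.} The inequality $\big\|a/\|a\|-b/\|b\|\big\|\le2\|a-b\|/\|a\|$, applied to $a=M_\uni^{-1}T_\uni x$ and $b=M_\uni^{-1}T_\uni x'$, gives
$$
\|x-x'\|\le2\|M_\uni\|\,\|M_\uni^{-1}\|\,\|T_\uni x-T_\uni x'\|\qquad(x,x'\in\De).
$$
So the maps $S_\uni=T_\uni\circ T_1\circ\cdots\circ T_d$ satisfy $\|S_\uni x-S_\uni x'\|\ge\rho_\uni\|x-x'\|$, where $\rho_\uni=\kappa/(\|M_\uni\|\,\|M_\uni^{-1}\|)$ and $\kappa\in(0,1)$ depends only on $d$. By \eqref{eq:diverge}, we can fix $N$ with $\sum_{|\uni|=N}\rho_\uni^s\ge1$.

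The matrix $M_1\cdots M_d$ is positive, and the simplices $\De_\uni$ with $|\uni|=N$ have disjoint interiors. The corresponding maps $S_\uni$ therefore contract the Hilbert metric uniformly, and their images are at mutual distance at least some $\gamma>0$. Their attractor is contained in $\calg_d$. Equip it with the Bernoulli measure whose weights are proportional to $\rho_\uni^s$, and hence at most $\rho_\uni^s$.

Consider the point with code $(\uni_1,\uni_2,\ldots)$ and a radius $r<\gamma$. Let $n$ be least with $\gamma\rho_{\uni_1}\cdots\rho_{\uni_n}\le r$. Every point of the attractor within distance $r$ has a code beginning with $\uni_1,\ldots,\uni_n$, so this ball has measure at most $(r/\gamma)^s$. The mass distribution principle gives $\dim_H(\calg_d)\ge s$. \qed

\begin{rem}\label{rem:MH}
The abscissa of convergence $\beta_d$ of $\sum_\uni\|M_\uni\|^{-s}$ is the exponent of the Markoff--Hurwitz equation in $d+1$ variables \cite{B,GMR}. Baragar proved that $\beta_d=\log_2d+o(d^{-0.58})$. Repeating the two arguments above with $s=s_d\pm C/d$ for a large constant $C$, and omitting the factors $J_\uni$ and $\|M_\uni^{-1}\|$, gives $\beta_d=s_d+O(1/d)$. Thus, for large $d$, the difference $\beta_d-\dim_H(\calg_d)$ is positive and of exact order $(\log d)/d$.
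\end{rem}

\appendix

\section{Proof of Lemma \ref{lem:six}}

Let $\nu=3/17$ and $a=3+\nu=54/17$. Then $\omega_n^{-\nu}=2.7^{-\nu}(n+1)^{a-2.4}$, and
$$
2.7^{-\nu}<0.84,\qquad2^{a-2.4}<1.713.
$$
On $\calk_0$ we have $F(x,y,z)=0.46x+y+1.16z$. So for $p=(x,y,z)$ and $n\ge2$,
$$
F(A_np)=(y+z)(n+h),\qquad F(B_np)=(y+z)(n+h'),
$$
where
$$
h=\frac{x+0.46y+1.16z}{y+z},\qquad h'=\frac{x+1.16y+0.46z}{y+z}.
$$
It follows that $R_\nu(p)\le0.84\,Y$, where $Y=1.713\,U+V\big(Z(h)+Z(h')\big)$ and
\begin{gather*}
U=\Big(\frac{F(p)}{F(A_1p)}\Big)^a+\Big(\frac{F(p)}{F(B_1p)}\Big)^a,\qquad V=\Big(\frac{F(p)}{y+z}\Big)^a,\\
Z(h)=\sum_{m=3}^\infty m^{-2.4}\Big(1+\frac{h-1}m\Big)^{-a}.
\end{gather*}
For the terms with $m\ge10$, bound the convex function $\tau\mapsto(1+(h-1)\tau)^{-a}$ by its chord over $[0,1/10]$. Since $\sum_{m\ge10}m^{-2.4}=0.030506\ldots$ and $\sum_{m\ge10}m^{-3.4}=0.001869\ldots$, this gives the finite bound
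$$
Z(h)\le\sum_{m=3}^9m^{-2.4}\Big(1+\frac{h-1}m\Big)^{-a}+0.0187\Big(1+\frac{h-1}{10}\Big)^{-a}+0.0119.
$$
Substituting the six generators gives the following table, in which the last four columns are upper bounds and the others are exact.
{\small
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc|cccc}
p&F(A_1p)&F(B_1p)&h&h'&U&V&Z(h)+Z(h')&Y\\\hline
(0,1,0)&1.426&2.12&0.46&1.16&0.4159&1&0.4746&1.188\\
(1,1,0)&2.46&3.16&1.46&2.16&0.2568&3.088&0.2422&1.188\\
(0,1,1)&3.59&3.59&0.81&0.81&0.3754&1.204&0.4475&1.182\\
(1,2,0)&3.886&5.28&0.96&1.66&0.3225&1.931&0.3275&1.185\\
(0,2,1)&5.016&5.71&\frac{52}{75}&\frac{139}{150}&0.3832&1.180&0.4504&1.188\\
(1,2,1)&6.05&6.75&\frac{77}{75}&1.26&0.3252&1.769&0.3529&1.182
\end{array}
$$
}
In every row, $R_\nu(p)\le0.84\times1.188<0.998$. \qed

\begin{thebibliography}{99}

\bibitem{AS} P. Arnoux and \v S. Starosta, The Rauzy gasket, in \emph{Further Developments in Fractals and Related Fields}, Birkh\"auser, 2013.

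\bibitem{AD} A. Avila and V. Delecroix, Some monoids of Pisot matrices, arXiv:1506.03692.

\bibitem{AHS} A. Avila, P. Hubert and A. Skripchenko, On the Hausdorff dimension of the Rauzy gasket, \emph{Bull. Soc. Math. France} 144 (2016).

\bibitem{B} A. Baragar, The exponent for the Markoff--Hurwitz equations, \emph{Pacific J. Math.} 182 (1998).

\bibitem{D} R. De Leo, A conjecture on the Hausdorff dimension of attractors of real self-projective iterated function systems, \emph{Exp. Math.} 24 (2015).

\bibitem{DD} R. De Leo and I. Dynnikov, Geometry of plane sections of the infinite regular skew polyhedron $\{4,6\,|\,4\}$, \emph{Geom. Dedicata} 138 (2009).

\bibitem{falc} K. Falconer, The Hausdorff dimension of self-affine fractals, \emph{Math. Proc. Cambridge Philos. Soc.} 103 (1988).

\bibitem{fou} C. Fougeron, Dynamical properties of simplicial systems and continued fraction algorithms, arXiv:2001.01367.

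\bibitem{GMR} A. Gamburd, M. Magee and R. Ronan, An asymptotic formula for integer points on Markoff--Hurwitz varieties, \emph{Ann. of Math.} 190 (2019).

\bibitem{GM} R. Guti\'errez-Romo and C. Matheus, Lower bounds on the dimension of the Rauzy gasket, \emph{Bull. Soc. Math. France} 148 (2020).

\bibitem{JLPX} Y. Jiao, J. Li, W. Pan and D. Xu, On the dimension of limit sets on $\mathbb P(\RR^3)$ via stationary measures: variational principles and applications, arXiv:2311.10262.

\bibitem{J} N. Jurga, Hausdorff dimension of the Rauzy gasket, arXiv:2312.04999.

\bibitem{PS1} M. Pollicott and B. Sewell, An upper bound on the dimension of the Rauzy gasket, arXiv:2110.07264.

\bibitem{PS2} M. Pollicott and B. Sewell, An elementary proof that the Rauzy gasket is fractal, arXiv:2207.05003.

\end{thebibliography}

\end{document}
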